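\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\mathrm{str}}
\newcommand{\SM}{\mathrm{SM}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stringy Chern classes by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
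De Fernex, Lupercio, Nevins and Uribe attached a stringy Chern class to every log-terminal variety. They proved that it is compatible with $K$-equivalence and that it satisfies a McKay correspondence. We give short proofs of both theorems, using resolution of singularities and the additivity of the Euler characteristic, but no motivic or $p$-adic integration, weak factorization or stacks. Birational invariance comes from counting the orbits of a $\C^*$-action in two ways. The McKay correspondence comes from an induction on the order of the group, in which the inductive step is the blow-up of one linear subspace.
\end{abstract}

\maketitle

\section*{Introduction}

The stringy Chern class extends the total Chern class of a manifold to the singular varieties of birational geometry. It is given by an elementary formula on a resolution of singularities. The aim of this paper is to prove the two main theorems of \cite{dFLNU} about this class directly from that formula.

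Let $X$ be a complex variety with log-terminal singularities. Choose a resolution $f:Y\to X$ such that $K_{Y/X}=\sum (a_i-1)E_i$ has simple normal crossings, and let $E_I^0$ be the set of points lying on $E_i$ exactly when $i\in I$. Put
\begin{equation}\label{eq:def}
\Phi_X(x):=\sum_I\frac{\chi\big(E_I^0\cap f^{-1}(x)\big)}{\prod_{i\in I}a_i},
\qquad
c_{\st}(X):=c(\Phi_X)\in A_*(X)_\Q ,
\end{equation}
where $c$ is MacPherson's transformation \cite{Mac}. If $\Phi_X$ takes integer values, the same formula gives a class $\tilde c_{\st}(X)\in A_*(X)$.

\begin{thm}[\cite{dFLNU}]\label{thm:A}
The function $\Phi_X$ does not depend on the resolution. Moreover:
\begin{enumerate}
\item[(i)] $c_{\st}(X)=c(T_X)\cap[X]$ when $X$ is smooth;
\item[(ii)] for every common resolution $X\xleftarrow{f}Y\xrightarrow{f'}X'$ of a $K$-equivalence between log-terminal varieties, there is a class $C\in A_*(Y)_\Q$ with $f_*C=c_{\st}(X)$ and $f'_*C=c_{\st}(X')$.
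\end{enumerate}
\end{thm}

Now let a finite group $G$ act faithfully on a smooth quasi-projective variety $M$, with quotient $\pi:M\to X=M/G$. Let $\CC(G)$ be a set of representatives for the conjugacy classes, and put $k(G):=|\CC(G)|$. An element $g\in G$ has a fixed locus $M^g$ and a centralizer $C(g)$, and determines a finite morphism $\pi_g:M^g/C(g)\to X$. We write $c_{\SM}(Z):=c(\one_Z)$.

\begin{thm}[\cite{dFLNU}]\label{thm:B}
Suppose that each stabilizer $G_p$ acts trivially on $\det T_pM$. Then $\Phi_X(\pi(p))=k(G_p)$ for all $p\in M$. In particular $\Phi_X$ takes integer values, and
$$
\tilde c_{\st}(X)=\sum_{g\in\CC(G)}(\pi_g)_*\,c_{\SM}(M^g/C(g))\quad\text{in }A_*(X).
$$
\end{thm}

To prove Theorem~\ref{thm:A}, we place two resolutions at the two ends of a smooth variety with a $\C^*$-action and an invariant pluricanonical form. We count the one-dimensional orbits by a weighted Euler characteristic. At an intermediate fixed point with weights $w_i$ and log discrepancies $a_i$, the count of departing orbits minus the count of arriving orbits is $\sum a_iw_i/\prod a_i$. This vanishes because the form is invariant. So the counts at the two ends agree, and they are the two sums \eqref{eq:def} to be compared.

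Theorem~\ref{thm:B} is a local statement about a linear action of $G$. If $G$ is abelian, it amounts to computing an integral over an orthant. If not, we blow up the sum of the one-dimensional subrepresentations. This makes all stabilizers over the origin smaller, and induction applies.

\medskip

We end with a comparison to earlier work. In \cite{dFLNU}, Theorem~\ref{thm:A} is derived from the change of variables formula for relative motivic integrals. Theorem~\ref{thm:B} is derived there from the motivic McKay correspondence \cite{Bat,DL2} and an identity in a Grothendieck ring of stacks. Independence of the resolution for sums such as \eqref{eq:def} goes back to Denef and Loeser \cite{DL1}, who used $p$-adic integration and the trace formula. Aluffi \cite{Alu1,Alu2} constructed the stringy Chern class without arcs, by means of the weak factorization theorem \cite{AKMW}. That theorem also underlies the McKay correspondence for elliptic classes of Borisov and Libgober \cite{BL}.

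Our variety with a $\C^*$-action is a birational cobordism in the sense of W\l odarczyk. We use the model due to Abramovich that is recorded in \cite{Wlo}. Its construction is the short opening step in the proof of weak factorization; the orbit count makes all the later steps unnecessary. The description of the orbits near a fixed point is a special case of the theorem of Bia\l ynicki-Birula \cite{BB}, and we prove the case we need. Pairing positive with negative weights is familiar for circle actions \cite{Hat}, and such actions have been used to study elliptic genera under flops and wall-crossings \cite{Tot,Liu}.

The closest precedent for our proof of Theorem~\ref{thm:B} is Batyrev's paper \cite{Bat}. The passage to pairs, the toric volume formula and the idea of reaching abelian stabilizers by blowing up are all his. Our local induction replaces his global abelianization and his orbifold $E$-functions. The counting of commuting pairs is as in \cite{HH}.

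Thus the contributions of this paper are the orbit count and the form of the induction. The one deep input, besides the existence of MacPherson's transformation, is resolution of singularities, which we need in an equivariant form. We do not address the motivic and elliptic refinements that the heavier methods provide.

\section{Constructible Functions and Log-Terminal Pairs}

This section fixes the notation and states the standard facts that we use. Varieties are integral, separated and of finite type over $\C$.

For a constructible function $\phi:Y\to\Q$ and a morphism $f:Y\to X$, put
$$
\int_Y\phi\,d\chi:=\sum_{q\in\Q}q\,\chi(\phi^{-1}(q)),\qquad
(f_*\phi)(x):=\int_{f^{-1}(x)}\phi\,d\chi,
$$
where $\chi$ is the Euler characteristic with compact support. The function $f_*\phi$ is constructible and $(gf)_*=g_*f_*$. In particular, integrals can be computed fiber by fiber. By additivity, the same holds for maps of constructible sets that are piecewise morphisms. MacPherson's homomorphism $c$, from integer-valued constructible functions to the Chow group, commutes with proper push-forward and satisfies $c(\one_X)=c(T_X)\cap[X]$ for smooth $X$; see \cite{Mac} and \cite[Example~19.1.7]{Ful1}. We extend it $\Q$-linearly.

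Since $\chi(\C^*)=0$, a function $\phi$ that is constant on the torus orbits of a toric variety $P$ satisfies
\begin{equation}\label{eq:toric}
\int_P\phi\,d\chi=\sum_{p\text{ torus-fixed}}\phi(p).
\end{equation}

A \emph{pair} $(X,\Delta)$ consists of a normal variety and a $\Q$-divisor, not necessarily effective, such that $K_X+\Delta$ is $\Q$-Cartier. For a proper birational morphism $f:Y\to X$ with $Y$ normal, define $\Delta_Y$ by $K_Y+\Delta_Y=f^*(K_X+\Delta)$. The \emph{log discrepancy} $a(E)$ of a prime divisor $E\subset Y$ is $1$ minus its coefficient in $\Delta_Y$. The pair is \emph{klt} if all log discrepancies are positive, and $X$ is \emph{log-terminal} if $(X,0)$ is klt. A pair is \emph{snc} if the variety is smooth and the support of the divisor has simple normal crossings. If $(Y,\Delta_Y)$ is snc, we call $Y$ an \emph{snc model} of $(X,\Delta)$.

We use the following facts.
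\begin{enumerate}
\item[(D)] Let $(Y,\Delta)$ be an snc pair with coefficients at most $1$, whose components of coefficient $1$ are pairwise disjoint. Then every exceptional divisor over $Y$ has positive log discrepancy \cite[Corollary~2.31]{KM}.
\item[(F)] Let $\pi:M\to X$ be a finite surjective morphism of normal varieties, with $K_M+\Delta=\pi^*(K_X+\overline\Delta)$. If $(M,\Delta)$ is a klt pair, then so is $(X,\overline\Delta)$ \cite[Proposition~5.20]{KM}.
\item[(R)] A variety can be made smooth by blow-ups with centers over its singular locus. The preimage of a reduced divisor on a smooth variety can be made snc by blow-ups with smooth centers over the locus where the divisor is not snc. If $\C^*$ acts on the data, the centers can be chosen invariant. See \cite[Section~1.1]{Tem}, and also \cite{BM}.
\end{enumerate}

\begin{defi}
For an snc pair $(Y,\Delta)$ with $\Delta=\sum(1-a_i)E_i$, we set
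$$
\phi_\Delta(y):=\prod_{i\,:\,y\in E_i}\frac1{a_i}.
$$
This function is defined away from the components with $a_i=0$.
\end{defi}

In this notation, \eqref{eq:def} reads $\Phi_X=f_*\phi_{-K_{Y/X}}$.

\section{Change of Variables by Counting Orbits}

This section proves the formula on which the rest of the paper depends.

\begin{thm}\label{thm:change}
Let $(Y,\Delta)$ be a klt snc pair, let $f:Y'\to Y$ be an snc model with $f$ projective, and put $\Delta':=\Delta_{Y'}$. Then $f_*\phi_{\Delta'}=\phi_\Delta$.
\end{thm}

The statement is local on $Y$. So we may assume that $Y=\Spec R$, and that for some $m>0$ there is a rational $m$-canonical form $\omega$ with $\dv_Y\omega=-m\Delta$. Then $\dv_{Y'}\omega=-m\Delta'$. Let $T=\C^*$ act on $Y\times\PP^1$ by scaling the coordinate $t$ of $\PP^1$, and consider the $T$-invariant $m$-canonical form
$$
\Omega:=\omega\otimes(dt/t)^{\otimes m}.
$$

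\begin{lem}\label{lem:cobordism}
There are a smooth $T$-variety $B$ and an equivariant projective birational morphism $B\to Y\times\PP^1$ with the following properties, where $\Gamma:=-\frac1m\dv_B\Omega$ and $B_0,B_\infty$ are the strict transforms of $Y\times\{0\}$ and $Y\times\{\infty\}$.
\begin{enumerate}
\item[(a)] The pair $(B,\Gamma)$ is snc, and all prime divisors of $B$ other than $B_0$ and $B_\infty$ have positive log discrepancy.
\item[(b)] We have $B_0\cong Y'$ over $Y$. Locally along $B_0$, the pair $(B,\Gamma)$ is the product of $(Y',\Delta')$ and $(\A^1,\{0\})$, with $T$ acting on $\A^1$ with weight $1$.
\item[(c)] The same holds along $B_\infty$, with $(Y,\Delta)$ and weight $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $f$ is the blow-up of an ideal $(s_1,\dots,s_r)\subset R$ with all $s_j\ne0$ \cite[Theorem~II.7.17]{Har}. So $Y'$ is covered by the charts $Y'_j=\Spec R[s_1/s_j,\dots,s_r/s_j]$. Blow up the invariant subscheme $\{s_1=\dots=s_r=t=0\}$ of $Y\times\PP^1$. Nothing changes near $t=\infty$. The chart of this blow-up on which $s_j$ generates the ideal is $Y'_j\times\A^1$, with coordinate $u=t/s_j$ on $\A^1$. The strict transform of $Y\times\{0\}$ is $Y'$, and it is the union of the loci $\{u=0\}$ in these charts. Since $\omega$ has top degree on $Y$, we have $\Omega=\omega\otimes(du/u)^{\otimes m}$. Thus (b) and (c) hold on the blow-up.

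Apply (R), first to this variety and then to the support of $\dv\Omega$. Neighborhoods of the two ends are left untouched, and we obtain an snc pair $(B,\Gamma)$. The positivity in (a) follows from (D), applied to the divisor $\Delta\times\PP^1+Y\times\{0,\infty\}$ on $Y\times\PP^1$.
\end{proof}

Being smooth and quasi-projective, $B$ has an equivariant immersion into a projective space $\PP^N$ on which $T$ acts diagonally \cite[Theorem~1]{Sum}. As $B$ is proper over $Y$, it becomes a closed subvariety of $Y\times\PP^N$.

Let $p\in B$ be a fixed point. A standard chart of $\PP^N$ gives an invariant affine neighborhood $U$ of $p$. The components of $\Gamma$ are invariant because $T$ is connected. So their ideals, like the ideal of $p$, are spanned by eigenfunctions. We can therefore choose $z_0,\dots,z_n\in\OO(U)$ with
$$
z_i(\lambda b)=\lambda^{w_i}z_i(b)\qquad(\lambda\in T,\ b\in U)
$$
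that form local coordinates centered at $p$, and such that $\Gamma=\sum(1-a_i)\{z_i=0\}$ near $p$. Here $a_i=1$ is allowed. Put
$$
B_p^+:=\{b\in B\mid\lim_{\lambda\to0}\lambda b=p\},\qquad
V^+:=\{v\in\C^{n+1}\mid v_i=0\text{ whenever }w_i\le0\},
$$
and let $T$ act on $\C^{n+1}$ with weights $w_i$.

\begin{lem}\label{lem:local}
We have $\sum a_iw_i=0$, and $z=(z_0,\dots,z_n)$ maps $B_p^+$ bijectively onto $V^+$.
\end{lem}

\begin{proof}
Write $\Omega=h\prod z_i^{ma_i}\,(\bigwedge dz_i/z_i)^{\otimes m}$, where $h$ is a unit at $p$. The invariance of $\Omega$ gives $h(\lambda b)\lambda^{m\sum a_iw_i}=h(b)$. Setting $b=p$ proves the first assertion.

Since $U$ is open and invariant, it contains $B_p^+$, and clearly $z(B_p^+)\subset V^+$. Let $W\subset U$ be an analytic neighborhood of $p$ that $z$ maps biholomorphically onto a neighborhood of $0$. Any two points of $B_p^+$ are moved into $W$ by all small $\lambda$, so $z$ is injective on $B_p^+$. Given $v\in V^+$, the point
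$$
b_\lambda:=\lambda^{-1}\cdot(z|_W)^{-1}(\lambda v)
$$
is defined and continuous for $\lambda$ in a small punctured disc. It is an isolated point of $z^{-1}(v)$, because $z$ is injective on $\lambda^{-1}W$. Hence $b_\lambda$ is a constant $b$. We have $z(b)=v$ and $\lambda b\to p$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Fix $y\in Y$, and let $Z\subset\PP^N$ be the fiber of $B\to Y$ over $y$. It is closed and invariant. To a point $b\in Z$ that is not fixed we assign the weight
$$
\psi(b):=|T_b|\cdot\phi_\Gamma(b),
$$
where $T_b$ is its stabilizer. This is defined because $B_0$ and $B_\infty$ consist of fixed points. The function $\psi$ is constructible and constant on orbits.

There is a constructible set $S\subset Z\setminus Z^T$ that meets each nontrivial orbit of $Z$ exactly once. Indeed, divide $\PP^N$ into tori $O$ according to which coordinates vanish. On each $O$ the group $T$ acts by translations through a subtorus. Whenever this subtorus is nontrivial, choose a complementary subtorus $O'$, and let $S$ be the union of the sets $Z\cap O'$.

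Taking limits as $\lambda\to0$ and as $\lambda\to\infty$ gives two maps $S\to Z^T$. They are piecewise morphisms, being coordinate projections on each $O$. Let $\nu^+$ and $\nu^-$ be the push-forwards of $\psi$ under these maps. Then
\begin{equation}\label{eq:twice}
\int_{Z^T}\nu^+\,d\chi=\int_S\psi\,d\chi=\int_{Z^T}\nu^-\,d\chi .
\end{equation}

Let $p\in Z^T$, with $z_i,w_i,a_i$ as above. Note that $B_p^+\subset Z$. By Lemma~\ref{lem:local}, $z$ induces a bijection from $S\cap B_p^+$ onto the weighted projective space $(V^+\setminus\{0\})/T$. For $b\in B_p^+\setminus\{p\}$ we have
$$
\psi(b)=\gcd\{w_i\mid z_i(b)\ne0\}\cdot\prod_{j\,:\,z_j(b)=0}\frac1{a_j},
$$
as one sees by moving $b$ close to $p$ along its orbit. This depends only on which coordinates vanish, so by \eqref{eq:toric} only the coordinate axes contribute to $\nu^+(p)$. The same argument applies to the inverse action, and we get
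$$
\nu^+(p)=\sum_{w_i>0}w_i\prod_{j\ne i}\frac1{a_j},\qquad
\nu^-(p)=\sum_{w_i<0}|w_i|\prod_{j\ne i}\frac1{a_j}.
$$
By Lemmas~\ref{lem:cobordism} and~\ref{lem:local}, it follows that
$$
\nu^+(p)-\nu^-(p)=
\begin{cases}
\phi_{\Delta'}(p)&\text{if }p\in Z\cap B_0=f^{-1}(y),\\
-\phi_\Delta(y)&\text{if }p\in Z\cap B_\infty=\{y\},\\
\sum a_iw_i\big/\prod a_i=0&\text{otherwise.}
\end{cases}
$$
So \eqref{eq:twice} says that $\int_{f^{-1}(y)}\phi_{\Delta'}\,d\chi=\phi_\Delta(y)$.
\end{proof}

\section{Stringy Chern Classes}

We now extend the function $\phi_\Delta$ to all klt pairs and deduce Theorem~\ref{thm:A}.

\begin{defi}
For a klt pair $(X,\Delta)$ with an snc model $f:Y\to X$, we set $\Phi_{(X,\Delta)}:=f_*\phi_{\Delta_Y}$. Thus $\Phi_X=\Phi_{(X,0)}$.
\end{defi}

\begin{prop}\label{prop:Phi}
The function $\Phi_{(X,\Delta)}$ does not depend on the snc model. Moreover, let $g:X'\to X$ be a morphism of normal varieties.
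\begin{enumerate}
\item[(a)] If $g$ is proper and birational, then $g_*\Phi_{(X',\Delta_{X'})}=\Phi_{(X,\Delta)}$.
\item[(b)] If $g$ is \'etale, then $\Phi_{(X',g^*\Delta)}=\Phi_{(X,\Delta)}\circ g$.
\end{enumerate}
\end{prop}

\begin{proof}
By Chow's lemma and (R), any two snc models are dominated by a third that is projective over $X$, hence over both. Theorem~\ref{thm:change} then gives the independence. For (a), an snc model of $(X',\Delta_{X'})$ is also one of $(X,\Delta)$. For (b), the base change of an snc model along $g$ is an snc model with the same fibers and the same log discrepancies.
\end{proof}

A birational map $X\dashrightarrow X'$ of log-terminal varieties is a \emph{$K$-equivalence} if it is resolved by proper birational morphisms $f:Y\to X$ and $f':Y\to X'$, with $Y$ smooth, such that $K_{Y/X}=K_{Y/X'}$. The equality then holds on every common resolution of the map, since the difference $K_{Y/X}-K_{Y/X'}=f'^*K_{X'}-f^*K_X$ is compatible with pull-back.

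\begin{proof}[Proof of Theorem~\ref{thm:A}]
The independence has just been shown. A smooth $X$ is its own snc model, so $\Phi_X=\one_X$, which gives (i). For (ii), put $K:=K_{Y/X}=K_{Y/X'}$ and $C:=c(\Phi_{(Y,-K)})$. By Proposition~\ref{prop:Phi}(a),
$$
f_*C=c(f_*\Phi_{(Y,-K)})=c(\Phi_X),
$$
and likewise $f'_*C=c(\Phi_{X'})$.
\end{proof}

When $K$ has simple normal crossings, $C=c(\phi_{-K})$ is the explicit class given in \cite{dFLNU}.

\begin{rmk}
Our $\Phi_X$ is the function of \cite{dFLNU}. There it is defined as a specialization of the motivic integral of $\LL^{-\operatorname{ord}K_{Y/X}}$ on a log resolution $Y$. The arcs based on $E_I^0$ with contact orders $n_i\ge1$ along the $E_i$, $i\in I$, have measure $\{E_I^0\}\prod_{i\in I}(\LL-1)\LL^{-n_i}$. Summing geometric series, the integral is
$$
\sum_I\{E_I^0\}\prod_{i\in I}\frac{\LL-1}{\LL^{a_i}-1}.
$$
The specialization sends $\{E_I^0\}$ to $f_*\one_{E_I^0}$ and each fraction to its value $1/a_i$ at $\LL=1$. This gives \eqref{eq:def}. The remark serves only to match the two definitions.
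\end{rmk}

\section{McKay Correspondence by Induction on the Group}

In this section we compute $\Phi$ on a quotient. For the induction to work we must allow a boundary divisor and an arbitrary action on $\det T_pM$.

Let a finite group $G$ act faithfully on a smooth variety $M$, with quotient $\pi:M\to X=M/G$. Quasi-projectivity is needed only to form the quotient; it is enough that each orbit lie in an affine open set. Let $(M,\Delta)$ be a klt snc pair with $\Delta$ invariant. By the Hurwitz formula there is a unique $\Q$-divisor $\overline\Delta$ on $X$ with
\begin{equation}\label{eq:hurwitz}
K_M+\Delta=\pi^*(K_X+\overline\Delta).
\end{equation}
The pair $(X,\overline\Delta)$ is klt by (F).

\begin{thm}\label{thm:quotient}
Let $p\in M$, and assume that $G_p$ preserves each component of $\Delta$ through $p$. Then
$$
\Phi_{(X,\overline\Delta)}(\pi(p))=k(G_p)\,\phi_\Delta(p).
$$
\end{thm}

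\begin{proof}
We use induction on $|G_p|$.

\emph{Reduction to a linear action.} Let $U$ be a $G_p$-invariant affine neighborhood of $p$. By complete reducibility, the ideal of $p$ in $\OO(U)$ has a $G_p$-stable subspace that maps isomorphically onto $T_p^*M$ and contains a semi-invariant local equation $z_i$ for each component of $\Delta$ through $p$. This gives an equivariant morphism $U\to V:=T_pM$ that is \'etale at $p$. In particular, $G_p$ acts faithfully on $V$. Both morphisms
$$
M/G\longleftarrow U/G_p\longrightarrow V/G_p
$$
are \'etale at the image of $p$, because all three completed local rings equal $(\widehat\OO_{M,p})^{G_p}$. Near $p$, the divisor $\Delta$ is pulled back from a divisor on $V$ supported on the hyperplanes $\{z_i=0\}$. By \eqref{eq:hurwitz}, the boundaries on the three quotients correspond near the image of $p$. By Proposition~\ref{prop:Phi}(b), we may therefore assume that
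$$
M=V,\qquad p=0,\qquad G\subset\mathrm{GL}(V),\qquad\Delta=\sum(1-a_i)\{z_i=0\},
$$
where the $z_i$ are independent semi-invariant linear forms.

\emph{The abelian case.} Complete the $z_i$ to a basis $z_1,\dots,z_n$ of semi-invariant linear forms, with $a_i=1$ for the new ones. Then $X$ is the toric variety of the cone $\R_{\ge0}^n$ for a lattice $\Lambda\supset\Z^n$ with $[\Lambda:\Z^n]=|G|$. Subdividing this cone into cones generated by bases of $\Lambda$ gives a toric snc model $Y\to X$ \cite[Sections~2.2 and~2.6]{Ful2}.

For sufficiently divisible $m$, the form $\prod z_i^{ma_i}(\bigwedge dz_i/z_i)^{\otimes m}$ descends to $X$ and has divisor $-m\overline\Delta$. The form $\bigwedge dz_i/z_i$ has a simple pole along every toric divisor. So the toric divisor with primitive vector $v\in\Lambda$ has log discrepancy $\alpha(v):=\sum a_iv_i$.

The fiber of $Y$ over $\pi(0)$ is a union of torus orbits. It contains all the fixed points, one for each maximal cone $\tau$ of the subdivision. Let $\mu$ be the Lebesgue measure for which $\Lambda$ has covolume $1$; it is $|G|$ times the standard one. With $v$ running over the primitive generators of $\tau$, formula \eqref{eq:toric} gives
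$$
\Phi_{(X,\overline\Delta)}(\pi(0))
=\sum_\tau\prod_{v}\frac1{\alpha(v)}
=\sum_\tau\int_\tau e^{-\alpha}\,d\mu
=\int_{\R_{\ge0}^n}e^{-\alpha}\,d\mu
=\frac{|G|}{\prod a_i}.
$$
Since $k(G)=|G|$, this is the assertion.

\emph{The nonabelian case.} Write $V=V_1\oplus W$, where $V_1$ is the sum of the one-dimensional subrepresentations and $W$ is the sum of the other irreducible ones. Since $G$ is nonabelian and acts faithfully, $r:=\dim W>0$. The forms $z_i$ vanish on $W$, so $\Delta$ is pulled back from $V_1$. On the blow-up $V':=V_1\times\Bl_0W$, with exceptional divisor $E$, we have
$$
\Delta':=\Delta_{V'}=\sum(1-a_i)\{z_i=0\}+(1-r)E.
$$
Thus $(V',\Delta')$ is a klt snc pair with $G$-invariant components. The fiber of $V'$ over $0$ is the space $\PP(W)$ of lines in $W$, and $\phi_{\Delta'}=\phi_\Delta(0)/r$ on it. No line $\ell\subset W$ is $G$-stable, so $|G_\ell|<|G|$ and the induction hypothesis applies at every point of $\PP(W)$.

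The morphism $V'/G\to X$ is proper and birational, and $\overline{\Delta'}=(\overline\Delta)_{V'/G}$ by \eqref{eq:hurwitz}. Proposition~\ref{prop:Phi}(a) gives
$$
\Phi_{(X,\overline\Delta)}(\pi(0))=\frac{\phi_\Delta(0)}r\int_{\PP(W)/G}k(G_\ell)\,d\chi .
$$
The orbit of $\ell$ has $|G|/|G_\ell|$ points, and $|G_\ell|\,k(G_\ell)$ is the number of commuting pairs in $G_\ell$. Hence
$$
\int_{\PP(W)/G}k(G_\ell)\,d\chi
=\frac1{|G|}\int_{\PP(W)}|G_\ell|\,k(G_\ell)\,d\chi
=\frac1{|G|}\sum_{gh=hg}\chi\big(\PP(W)^{\langle g,h\rangle}\big).
$$
Commuting elements $g,h\in G$ are simultaneously diagonalizable. Their fixed locus in $\PP(W)$ is the disjoint union of their projectivized common eigenspaces, so it has Euler characteristic $r$. There are $|G|\,k(G)$ commuting pairs, so the last expression equals $r\,k(G)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
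A nontrivial element of $G$ that fixed a divisor pointwise would act as a reflection on the tangent space at a general point of that divisor, with determinant different from $1$. So $\pi$ is unramified in codimension one, and $\Delta=0$ gives $\overline\Delta=0$. Thus $X$ is log-terminal, and $\Phi_X(\pi(p))=k(G_p)$ by Theorem~\ref{thm:quotient}.

Put $x=\pi(p)$, and let $G$ act on the finite set
$$
\{(g,q)\in G\times\pi^{-1}(x)\mid gq=q\}
$$
by $h\cdot(g,q)=(hgh^{-1},hq)$. Moving $q$ to $p$ shows that there are $k(G_p)$ orbits. Moving $g$ into $\CC(G)$ shows that there are $\sum_{g\in\CC(G)}|\pi_g^{-1}(x)|$ orbits. Therefore
$$
\Phi_X=\sum_{g\in\CC(G)}(\pi_g)_*\one_{M^g/C(g)}
$$
as integer-valued functions. The morphisms $\pi_g$ are proper, so applying $c$ gives the stated identity in $A_*(X)$.
\end{proof}

Integrating the last equality of functions over $X$ recovers Batyrev's formula \cite{Bat} for the stringy Euler number of $X$, namely $e_{\st}(X)=\sum_{g\in\CC(G)}\chi(M^g/C(g))$.

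\end{document}
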